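\documentclass[oneside,11pt]{amsart}

\usepackage{amscd,latexsym,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RK}{\mathcal{R}_K}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{On homology spheres that virtually dominate all manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\geq 4$ there is an integral homology sphere
whose finite coverings admit maps of non-zero degree to all closed oriented
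$n$--manifolds. This answers a question of Gaifullin and solves his problem on
the smallest Betti numbers of a universal realizator of cycles. For $n\geq 5$
the homology sphere can have arbitrarily small simplicial volume, and for $n=4$
it can be aspherical. The construction starts from the splitting of the
cochains of a real moment-angle manifold along the full subcomplexes of the
defining sphere.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ and $N$ be closed, connected, oriented manifolds of dimension
$n\geq 2$. One says that $M$ \emph{dominates} $N$ if there is a map $M\to N$ of
non-zero degree, and that $M$ \emph{virtually dominates} $N$ if some connected
finite covering of $M$ dominates $N$. Both relations are transitive. Following
\cite{Gai13}, $M$ is called a \emph{URC-manifold} (a universal realizator of
cycles) if it virtually dominates every such $N$.\footnote{Equivalently, every
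$n$-dimensional homology class of every space has a non-zero multiple which is
the image of the fundamental class of a finite covering of $M$; see
\cite[Section 1]{Gai13}.} By a \emph{homology sphere} we mean a closed smooth
manifold with the integral homology of a sphere.

URC-manifolds exist in all dimensions, by a theorem of Gaifullin. His basic
example is the \emph{real moment-angle manifold}
\begin{equation}
  \RK=(D^1,S^0)^K=\bigl\{x\in[-1,1]^m \bigm| \{i\mid -1<x_i<1\}\in K\bigr\},
  \label{def:RK}
\end{equation}
where $K$, with vertex set $[m]=\{1,\ldots,m\}$, is the barycentric subdivision
of the boundary of the $n$-simplex. In \cite[Question 6.1 and Problem
6.3]{Gai16} he asked how small a URC-manifold can be:
\begin{enumerate}
  \item[(P-1)] for which $n\geq 4$ is some homology sphere, or at least some
  rational homology sphere, a URC-manifold?
  \item[(P-2)] for $n\geq 4$, what is the smallest total Betti number of a
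  URC-manifold over a given field, and does one URC-manifold minimize all the
  Betti numbers at once?
\end{enumerate}

The lower dimensions are understood. A surface is a URC-manifold exactly when
its genus is at least two. Sun \cite{Sun15} proved that every closed oriented
hyperbolic $3$--manifold is a URC-manifold, so there are URC homology
$3$--spheres. For $n\geq 4$ the smallest example in \cite{Gai16} is a double
covering of a small cover of the associahedron, and we know of no earlier
example which is a rational homology sphere.

We prove that the answer to (P-1) is every $n\geq 4$, with integral homology
spheres (see Theorems \ref{thm:high} and \ref{thm:four}). Hence the answer to
(P-2) is two, and a single manifold minimizes all Betti numbers over all fields
(see Corollary \ref{cor:Betti}).

Size can also be measured by the simplicial volume $\|M\|$, which is positive
for every URC-manifold. We show that for $n\geq 4$ its infimum over
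URC-manifolds is zero, and that for $n\geq 5$ this remains true for URC homology
spheres (see Theorem \ref{thm:small}). Heuer and L\"oh \cite{HL21} proved by a
different method that manifolds of dimension at least four can have arbitrarily
small positive simplicial volume.

Our starting point is the cellular cochain model of $\RK$ given by Cai
\cite{Cai17}, in which a change of basis splits the cochains into summands
indexed by the full subcomplexes of $K$. Over $\Q$, a slight variation of this
basis diagonalizes the coordinate reflections.\footnote{The resulting
decomposition into characters underlies the formula for the cohomology of real
toric spaces due to Suciu and Trevisan \cite{ST12} and Choi and Park
\cite{CP17}.} We apply the splitting to a power $\RK^k$. It lets us choose a
finite group of symmetries which fixes no rational class in degrees
$1,\ldots,n-1$, fixes one line in degree $n$, and whose lifts to the universal
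covering form a perfect group. For $n\geq 5$, a theorem of Hausmann and Vogel
\cite{HV78} then yields the homology sphere. Their theorem was used by
Nabutovsky and Weinberger \cite{NW00} to obtain homology spheres of positive
simplicial volume. The passage to wreath products is suggested by the theorem of
Barratt and Priddy \cite{BP72}.

The theorem of Hausmann and Vogel is not available for $n=4$. There we start
from the hyperbolic complement of five tori in $S^4$ found by Ivan\v{s}i\'c
\cite{Iva04}. Ratcliffe and Tschantz \cite{RT05} obtained aspherical homology
$4$--spheres from it by Dehn filling. We fill the cusps with other pieces,
chosen so that a prescribed finite covering extends over them.

Section \ref{sec:rmam} contains the facts about $\RK$ that we need, together
with a criterion for virtual domination. The perfect group is constructed in
Section \ref{sec:group}. Section \ref{sec:high} treats $n\geq 5$, and the
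simplicial volume is discussed in Subsection \ref{subs:volume}. The case $n=4$
occupies Section \ref{sec:four}, except for one proposition on cusped
hyperbolic manifolds, which is proved in Section \ref{sec:cusps}.

\section{Real moment-angle manifolds}\label{sec:rmam}
Throughout, $K$ is a flag PL triangulation of $S^{n-1}$ with vertex set $[m]$,
and $n\geq 2$. For $\omega\subset[m]$ we write $K_\omega$ for the full
subcomplex on $\omega$. A class in the homology of an aspherical space is
identified with the corresponding class in the homology of its fundamental
group.

The group $\Z_2^m$ acts on $\RK$, its generator $s_i$ changing the sign of
$x_i$. The chamber $X_K=\RK\cap[0,1]^m$ is a fundamental domain. It is a cone
with apex $(1,\ldots,1)$ over
\[\partial X_K=\{x\in X_K\mid x_i=0\text{ for some } i\},\]
and the map
\begin{equation}
  \nu\co\partial X_K\to|K|,\qquad
  \nu(x)=\frac{(1-x_i)_{i=1}^m}{\sum_{i=1}^m(1-x_i)},
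  \label{def:nu}
\end{equation}
is a homeomorphism (cf.~\cite[Lemma 2.1]{Cai17}).

The following facts are standard (see \cite[Chapters 1 and 10]{Dav08} and
\cite[Theorem 2.3]{Cai17}). The space $\RK$ is a closed, connected, orientable,
aspherical $n$--manifold, and each $s_i$ reverses its orientation. The lifts of
the elements of $\Z_2^m$ to the universal covering form the right-angled Coxeter
group
\[W_K=\langle s_1,\ldots,s_m\mid s_i^2=1,\ (s_is_j)^2=1
  \text{ for }\{i,j\}\in K\rangle ,\]
and $\pi_K=\pi_1(\RK)$ is the kernel of $W_K\to\Z_2^m$. We fix an orientation of
$\RK$.

\begin{thm}[Gaifullin {\cite[Section 3]{Gai13}}]\label{thm:Gai}
  If $K$ is the barycentric subdivision of the boundary of the $n$-simplex,
  then $\RK$ is a URC-manifold.
\end{thm}

\subsection{The cochains of $\RK$}
For $\omega\subset[m]$, let $\chi_\omega$ be the character of $\Z_2^m$ with
$\chi_\omega(s_i)=-1$ exactly when $i\in\omega$.

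\begin{lem}[cf.~{\cite[Proposition 3.3]{Cai17}}, \cite{CP17}]\label{lem:split}
  For each $p\geq0$ there is an isomorphism
  \[H^p(\RK;\Q)\cong\bigoplus_{\omega\subset[m]}
    \widetilde H^{p-1}(K_\omega;\Q),\]
  under which $\Z_2^m$ acts on the summand of $\omega$ by $\chi_\omega$.
\end{lem}
\begin{proof}
  Cai's basis for the cochains of $[-1,1]$ consists of the constant cochain
  $\delta$, the cochain $t$ dual to the vertex $1$, and the cochain $u$ dual to
  the edge, with $\mathrm{d}t=u$. Put $\bar t=t-\delta/2$. Then
  $\mathrm{d}\bar t=u$, and the reflection fixes $\delta$ and changes the signs
  of $\bar t$ and $u$.

  For $\sigma\subset\omega\subset[m]$, let
  $u^\sigma\bar t^{\,\omega\setminus\sigma}$ be the tensor product which has $u$
  in the places of $\sigma$, $\bar t$ in the places of $\omega\setminus\sigma$,
  and $\delta$ elsewhere. By \eqref{def:RK}, those with $\sigma\in K$ form a
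  basis of the rational cellular cochains of $\RK$, and the others restrict to
  zero. The Leibniz rule gives
  \[\mathrm{d}\bigl(u^\sigma\bar t^{\,\omega\setminus\sigma}\bigr)=
  \sum_{\substack{i\in\omega\setminus\sigma\\ \sigma\cup\{i\}\in K}}
  (-1)^{\mathrm{card}\{j\in\sigma\mid j<i\}}\,
  u^{\sigma\cup\{i\}}\bar t^{\,\omega\setminus(\sigma\cup\{i\})}.\]
  For fixed $\omega$ these basis elements therefore span a copy of the augmented
  cochain complex of $K_\omega$, with degrees raised by one. The group acts on
  it by $\chi_\omega$.
\end{proof}

Two summands will matter. That of $\omega=\emptyset$ is $H^0(\RK;\Q)$, and no
other summand meets degree zero. That of $\omega=[m]$ is $H^n(\RK;\Q)$, because
$K$ is a sphere.

\subsection{A criterion for virtual domination}
\begin{defin}\label{def:d}
  Let $G_0$ be a subgroup of finite index in a group $G$, let
  $\tr\co H_n(G;\Q)\to H_n(G_0;\Q)$ be the transfer, and let
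  $\rho\co G_0\to\pi_K$ be a homomorphism. For $z\in H_n(G;\Q)$ define
  $d_\rho(z)\in\Q$ by
  \[\rho_*\tr(z)=d_\rho(z)\,[\RK].\]
\end{defin}
If $G_0$ is normal and $i\co G_0\to G$ is the inclusion, then
\begin{equation}
  \tr(i_*y)=\sum_{g\in G/G_0}g_*y\qquad\text{for } y\in H_n(G_0;\Q).
  \label{eq:transfer}
\end{equation}

\begin{lem}\label{lem:crit}
  Let $M$ be a closed, connected, oriented $n$--manifold with a map
  $\varphi\co M\to BG$. If $d_\rho(\varphi_*[M])\neq0$, then $M$ virtually
  dominates $\RK$.
\end{lem}
\begin{proof}
  Pull the covering $BG_0\to BG$ back along $\varphi$. We get a finite covering
  $\widehat M$ of $M$, possibly disconnected, and a map
  $\widehat\varphi\co\widehat M\to BG_0$ with
  $\widehat\varphi_*[\widehat M]=\tr(\varphi_*[M])$. Compose it with the map
  $BG_0\to\RK$ induced by $\rho$. The degrees of this composite on the
  components of $\widehat M$ add up to $d_\rho(\varphi_*[M])$, so one of them is
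  non-zero.
\end{proof}

\section{A perfect group}\label{sec:group}
Let $E\subset\Z_2^m$ and $W_K^+\subset W_K$ be the subgroups of elements of even
length. Thus $W_K^+/\pi_K=E$, and $E$ preserves the orientation of $\RK$. The
character $\chi_\omega$ is trivial on $E$ only for $\omega=\emptyset$ and
$\omega=[m]$. By Lemma \ref{lem:split}, $W_K^+$ has the rational cohomology of
$S^n$. It is not perfect, however, and we now correct this.

\begin{defin}\label{def:G}
  For $k\geq 1$, let $C\subset E^k$ be the subgroup of $k$-tuples whose product
  is trivial, and let $D\subset(W_K^+)^k$ be its inverse image. Put
  \[G_k=D\rtimes A_k,\]
  where the alternating group $A_k$ permutes the coordinates.
\end{defin}
The group $\pi_K^k$ is normal in $G_k$, with finite quotient $C\rtimes A_k$. The
action of this quotient on the cohomology of $\pi_K^k$ comes from its action on
$\RK^k$ by reflections and permutations of the factors. Let
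$\pr_j\co\pi_K^k\to\pi_K$ denote the $j$-th projection.

\begin{prop}\label{prop:G}
  Suppose that $k\geq\max\{5,n+1\}$. Then
  \begin{enumerate}
    \item[(a)] $G_k$ is finitely presented and perfect;
    \item[(b)] $H_p(G_k;\Q)=0$ for $0<p<n$, and $H_n(G_k;\Q)\cong\Q$;
    \item[(c)] $d_{\pr_1}(z)\neq0$ for every non-zero $z\in H_n(G_k;\Q)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (a) The group $G_k$ contains the finitely presented group $\pi_K^k$ with
  finite index, so it is finitely presented.

  We first note that $[W_K^+,W_K^+]=\pi_K$. Choose a spanning tree in the graph
  of $K$. The $m-1$ elements $s_is_j$ given by its edges generate $W_K^+$, and
  each has order two. Hence the abelianization of $W_K^+$ has order at most
  $2^{m-1}$. It maps onto $E$, which has order $2^{m-1}$, so it equals $E$.

  For $a\in W_K^+$, let $a_i\in(W_K^+)^k$ have $a$ in place $i$ and $1$
  elsewhere. We claim that the elements $a_ia_j^{-1}$ with $i\neq j$ generate
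  $D$. Indeed, for distinct $i,j,l$ we have
  \[[a_ia_j^{-1},\,b_ib_l^{-1}]=[a,b]_i ,\]
  so the subgroup they generate contains $\pi_K^k$, and its image in $E^k$
  is $C$.

  Given $i\neq j$, choose $l\notin\{i,j\}$ and $\tau\in A_k$ with $\tau(i)=j$
  and $\tau(l)=l$. For $w=a_ia_l^{-1}\in D$ we get
  $w\tau w^{-1}\tau^{-1}=a_ia_j^{-1}$. Therefore $D\subset[G_k,G_k]$. As $A_k$
  is perfect, so is $G_k$.

  (b) By the transfer, $H^*(G_k;\Q)$ is the space of invariants of
  $C\rtimes A_k$ in $H^*(\RK^k;\Q)$. By Lemma \ref{lem:split} and the K\"unneth
  formula, $H^p(\RK^k;\Q)$ is the direct sum of the spaces
  \begin{equation}
    \bigotimes_{j=1}^k\widetilde H^{p_j-1}(K_{\omega_j};\Q),
    \qquad p_1+\cdots+p_k=p,
    \label{eq:summand}
  \end{equation}
  and $E^k$ acts on \eqref{eq:summand} by
  $\chi_{\omega_1}\otimes\cdots\otimes\chi_{\omega_k}$. This character is
  trivial on $C$ if and only if all the $\chi_{\omega_j}$ have the same
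  restriction to $E$.

  Let $0<p\leq n$, and suppose that \eqref{eq:summand} is non-zero and fixed by
  $C$. Since $p<k$, some $p_j$ is zero, and then $\omega_j=\emptyset$. So every
  $\chi_{\omega_j}$ is trivial on $E$, and every $\omega_j$ is $\emptyset$ or
  $[m]$. Consequently every $p_j$ is $0$ or $n$. Thus there are no
  $C$-invariants in degrees $0<p<n$, while in degree $n$ the pull-backs of the
  orientation class along $\pr_1,\ldots,\pr_k$ form a basis of the
  $C$-invariants. The group $A_k$ permutes this basis transitively, which
  proves (b).

  (c) Let $y\in H_n(\pi_K^k;\Q)$ be the fundamental class of the first factor of
  $\RK^k$, and let $g\in C\rtimes A_k$. If the permutation underlying $g$ fixes
  $1$, then $(\pr_1)_*g_*y=[\RK]$, because $E$ preserves the orientation.
  Otherwise $(\pr_1)_*g_*y=0$. By \eqref{eq:transfer}, $d_{\pr_1}(i_*y)>0$. So
  $d_{\pr_1}$ is a non-zero linear function on a one-dimensional space.
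\end{proof}

\begin{exm}
  Let $K$ be the pentagon, so that $\RK$ is a surface of genus five. The space
  $H^1(\RK;\Q)$ is a sum of ten lines, one for each disconnected $K_\omega$:
  five with $\mathrm{card}(\omega)=2$ and five with $\mathrm{card}(\omega)=3$.
  None of them is fixed by $E$. The group $G_5$ is perfect, and
  $H_2(G_5;\Q)\cong\Q$. Of course $S^2$ does not virtually dominate $\RK$, so
  the next step needs a restriction on the dimension.
\end{exm}

\section{Homology spheres of dimension at least five}\label{sec:high}
For a perfect group $G$, let $BG^+$ be Quillen's plus construction. It is simply
connected and has the same homology as $BG$. We use the following result.

\begin{thm}[Hausmann and Vogel \cite{HV78}; see also \cite{Hau76}]\label{thm:HV}
  Let $G$ be a finitely presented perfect group, and let $n\geq5$. For every $z$
  in the image of the Hurewicz homomorphism $\pi_n(BG^+)\to H_n(G;\Z)$ there are
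  a homology $n$--sphere $\Sigma$ and a map $\varphi\co\Sigma\to BG$ with
  $\varphi_*[\Sigma]=z$.\footnote{It makes no difference whether $\Sigma$ is
  taken to be PL or smooth, since PL homology spheres are smoothable
  \cite{Ker69}.}
\end{thm}

\begin{thm}\label{thm:high}
  Let $n\geq5$. For every flag PL $(n-1)$--sphere $K$, some homology
  $n$--sphere virtually dominates $\RK$. In particular, there is a homology
  $n$--sphere which is a URC-manifold.
\end{thm}
\begin{proof}
  Take $G=G_{n+1}$. By Proposition \ref{prop:G}, the space $BG^+$ is simply
  connected and its reduced rational homology vanishes below degree $n$. The
  rational Hurewicz theorem gives
  \[\pi_n(BG^+)\otimes\Q\cong H_n(G;\Q)\cong\Q .\]
  By Theorem \ref{thm:HV} there are a homology sphere $\Sigma$ and a map
  $\varphi\co\Sigma\to BG$ such that $\varphi_*[\Sigma]\neq0$ in $H_n(G;\Q)$.
  Proposition \ref{prop:G}(c) and Lemma \ref{lem:crit} show that $\Sigma$
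  virtually dominates $\RK$. The last assertion follows on taking $K$ as in
  Theorem \ref{thm:Gai}.
\end{proof}

\subsection{An application to the simplicial volume}\label{subs:volume}
We write $\|z\|$ for the $\ell^1$-seminorm of a real homology class, so that
$\|M\|$ is the seminorm of $[M]$. Continuous maps do not increase it. By Gromov's
mapping theorem, $\|M\|$ equals the seminorm of the image of $[M]$ in
$H_n(\pi_1(M);\R)$ (see \cite{Gro82}). A URC-manifold virtually dominates a
closed hyperbolic manifold, and therefore has positive simplicial volume.

\begin{thm}\label{thm:small}
  Let $M$ be a smooth URC-manifold of dimension $n\geq4$, and let
  $\varepsilon>0$. Then there is a URC-manifold $M'$ of dimension $n$ with
  $0<\|M'\|<\varepsilon$. If $n\geq5$ and $M$ is a homology sphere, then $M'$
  can be chosen to be a homology sphere.
\end{thm}

The proof uses two lemmas. For $k\geq5$ let $\widetilde A_k$ be the universal
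central extension of $A_k$. It is a finite group with $H_1=H_2=0$. For a group
$\Gamma$ put
\[\Lambda_k=\Gamma^k\rtimes\widetilde A_k,\]
where $\widetilde A_k$ permutes the factors through $A_k$. Let
$\iota\co\Gamma\to\Lambda_k$ be the inclusion of the first factor.

\begin{lem}\label{lem:norm}
  If $z\in H_n(\Gamma;\R)$ and $k\geq\max\{5,n\}$, then
  \[\|\iota_*z\|\leq\frac{2^n}{\lfloor k/n\rfloor}\,\|z\|.\]
\end{lem}
\begin{proof}
  The K\"unneth formula splits $H_*(\Gamma^k;\R)$ into summands $H_T$ with
  $T\subset[k]$, where $H_T$ is the tensor product with reduced homology in the
  places of $T$ and $H_0$ elsewhere. For $S\subset[k]$, let
  $\Delta_S\co\Gamma\to\Gamma^k$ be the diagonal map into the places of $S$.
  Write $(\Delta_{[k]})_*z=\sum_Ty_T$ with $y_T\in H_T$. For reasons of degree,
  $y_T=0$ unless $1\leq\mathrm{card}(T)\leq n$.

  The endomorphism of $\Gamma^k$ which kills the factors outside $S$ induces the
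  projection onto $\bigoplus_{T\subset S}H_T$. Hence
  $(\Delta_S)_*z=\sum_{T\subset S}y_T$. A permutation $\tau$ fixes
  $\Delta_{[k]}$, so it carries $y_T$ to $y_{\tau(T)}$. Since $A_k$ is
  transitive on the subsets of any given size, the image of $y_T$ in
  $H_n(\Lambda_k;\R)$ depends only on $s=\mathrm{card}(T)$. Call it $c_s$. For
  $0\leq j\leq k$, the image of $(\Delta_{[j]})_*z$ in $H_n(\Lambda_k;\R)$ is
  then
  \[P(j)=\sum_{s=1}^n\binom{j}{s}c_s .\]
  This is a polynomial in $j$ of degree at most $n$. It satisfies $P(0)=0$,
  $P(1)=\iota_*z$ and $\|P(j)\|\leq\|z\|$ for $0\leq j\leq k$.

  Put $q=\lfloor k/n\rfloor$. Lagrange interpolation at $0,q,\ldots,nq$ gives
  \[P(1)=\sum_{r=1}^nL_r\,P(rq),\qquad
  L_r=\prod_{\substack{0\leq s\leq n\\ s\neq r}}\frac{1/q-s}{r-s}.\]
  As $|1/q-s|\leq s$ for $s\geq1$, we have
  $|L_r|\leq\frac1{qr}\binom{n}{r}$. Summing over $r$ proves the inequality.
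\end{proof}

The second lemma is a relative form of Kervaire's construction of homology
spheres with a given fundamental group \cite{Ker69}.

\begin{lem}\label{lem:cob}
  Let $M$ be a closed, connected, oriented smooth manifold of dimension
  $n\geq4$, and let $\iota\co\pi_1(M)\to\Lambda$ be a homomorphism to a finitely
  presented group. There is an oriented cobordism $V$ from $M$ to a connected
  manifold $M'$ such that $\pi_1(M')\cong\pi_1(V)\cong\Lambda$ and the inclusion
  of $M$ induces $\iota$. If $n\geq5$, $M$ is a homology sphere and
  $H_1(\Lambda)=H_2(\Lambda)=0$, then $M'$ can be chosen to be a homology
  sphere.
\end{lem}
\begin{proof}
  The group $\Lambda$ is obtained from $\pi_1(M)$ by adding finitely many
  generators and relations. Attach the corresponding oriented $1$-handles and
  $2$-handles to $M\times\{1\}\subset M\times[0,1]$. The resulting cobordism
  $V_1$ has fundamental group $\Lambda$. Seen from its upper boundary $M_1$, it
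  has only handles of index $n-1$ and $n$. So $M_1$ is connected,
  $\pi_1(M_1)\cong\pi_1(V_1)$, and $\pi_2(M_1)\to\pi_2(V_1)$ is onto. This proves
  the first statement.

  Assume now the additional hypotheses. Then $M$ is spin, and we frame the
  $2$-handles so that $V_1$ is spin. We have $H_1(V_1,M)=0$, and
  $H_2(V_1,M)\cong H_2(V_1)$ is free, being the kernel of the boundary map from
  $2$-handles to $1$-handles. Since $H_2(\Lambda)=0$, Hopf's theorem shows that
  $\pi_2(V_1)\to H_2(V_1)$ is onto. Hence a basis of $H_2(V_1)$ is represented
  by $2$--spheres in $M_1$. As $n\geq5$ and $M_1$ is spin, they can be taken
  disjoint and embedded, and their normal bundles are trivial.

  Attach $3$-handles along these spheres, and call the result $V$. Then
  $H_*(V,M)=0$. By duality $H_*(V,M')=0$, where $M'$ is the upper boundary, so
  $M'$ is a homology sphere. Seen from $M'$, all handles have index at least
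  $n-2\geq3$. Therefore $\pi_1(M')\cong\pi_1(V)\cong\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
  Let $\Gamma=\pi_1(M)$, and let $z\in H_n(\Gamma;\Q)$ be the image of $[M]$.
  Apply Lemma \ref{lem:cob} to $\iota\co\Gamma\to\Lambda_k$. The image of $[M']$
  in the homology of $\pi_1(M')=\Lambda_k$ is $\iota_*z$. By Lemma
  \ref{lem:norm}, $\|M'\|<\varepsilon$ once $k$ is large.

  If $M$ is a homology sphere, then $H_1(\Gamma)=H_2(\Gamma)=0$. The same holds
  for $\Gamma^k$, and then for $\Lambda_k$ by the Lyndon--Hochschild--Serre
  spectral sequence. So for $n\geq5$ we may take $M'$ to be a homology sphere.

  It remains to see that $M'$ is a URC-manifold. Let $K$ be as in Theorem
  \ref{thm:Gai}. There is a regular finite covering $\widehat M$ of $M$ with a
  map $f\co\widehat M\to\RK$ of non-zero degree. Put
  $\Gamma_0=\pi_1(\widehat M)$. The group $\Gamma_0^k$ is normal of finite index
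  in $\Lambda_k$. Define $\rho\co\Gamma_0^k\to\pi_K$ as the first projection
  followed by $f_*$, and let $y\in H_n(\Gamma_0^k;\Q)$ be the image of
  $[\widehat M]$ in the first factor. Then
  $i_*y=[\Gamma:\Gamma_0]\,\iota_*z$.

  Let $g\in\Lambda_k$. If its permutation fixes $1$, then
  $\rho_*g_*y=\deg(f)[\RK]$, because deck transformations preserve the
  orientation of $\widehat M$. Otherwise $\rho_*g_*y=0$. By
  \eqref{eq:transfer}, $d_\rho(\iota_*z)\neq0$. Lemma \ref{lem:crit} now shows
  that $M'$ virtually dominates $\RK$.
\end{proof}

\section{Dimension four}\label{sec:four}
In this section and the next, $K$ is as in Theorem \ref{thm:Gai}.

\begin{thm}\label{thm:four}
  There is an aspherical homology $4$--sphere which is a URC-manifold.
\end{thm}

Let $N$ be a compact, connected, oriented $n$--manifold whose interior is a
complete hyperbolic manifold of finite volume. We call $N$ \emph{right-angled}
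if $\pi_1(N)\subset\mathrm{Isom}(\HH^n)$ is commensurable with the reflection
group of a right-angled polytope of finite volume. The following proposition is
proved in Section \ref{sec:cusps}.

\begin{prop}\label{prop:cusps}
  If $N$ is right-angled, then there are a connected regular finite covering
  $\widehat N$ of $N$ and a map
  $f\co(\widehat N,\partial\widehat N)\to(\RK,\ast)$ of non-zero degree, where
  $\ast$ is a point.
\end{prop}

We also need one known example. Ratcliffe and Tschantz \cite{RT00} constructed
hyperbolic $4$--manifolds by pairing the sides of the regular ideal $24$-cell.
Their groups have finite index in the congruence two subgroup of
$\mathrm{O}^+(4,1;\Z)$, which is the reflection group of a right-angled polytope
of finite volume. Ivan\v{s}i\'c \cite{Iva04} identified the orientable double
covering of one of them with a complement of five tori in the topological
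$4$--sphere. In our terms:

\begin{thm}[\cite{RT00}, \cite{Iva04}]\label{thm:Iva}
  There is a right-angled $4$--manifold $N$, bounded by five $3$--tori, such
  that attaching a copy of $T^2\times D^2$ along each of them in a suitable way
  gives a manifold $S$ homeomorphic to $S^4$.
\end{thm}

A finite covering of $N$ need not extend over the copies of $T^2\times D^2$. We
replace them by pieces with the same homology over which it does extend, after
taking several copies of it.

Let $Y$ be the Brieskorn homology sphere $\Sigma(2,3,7)$, and let $Z$ be the
exterior of a regular fiber of its Seifert fibration. Then $Z$ is a Seifert
manifold over the disk with three exceptional fibers, so it is aspherical and
its boundary is $\pi_1$-injective. Let $\mu$ and $\ell$ be the meridian and the
longitude on $\partial Z$. Thus $\mu$ generates $H_1(Z)\cong\Z$, and $\ell$ is
null-homologous in $Z$. The group $\pi_1(S^1\times\partial Z)\cong\Z^3$ has the
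basis $\alpha,\mu,\ell$, where $\alpha$ is the class of the factor $S^1$.

\begin{lem}\label{lem:extend}
  Let $\theta\co\pi_1(S^1\times\partial Z)\to F$ be a homomorphism to a finite
  abelian group. Then there is a finite group $B\supset F$ such that $\theta$
  extends to a homomorphism $\pi_1(S^1\times Z)\to B$.
\end{lem}
\begin{proof}
  The group $\Pi=\pi_1(Y)$ is a central extension of the $(2,3,7)$ triangle
  group by the infinite cyclic group generated by the regular fiber $h$. The map
  $\pi_1(Z)\to\Pi$ kills $\mu$, and for a suitable orientation of the fiber it
  sends $\ell$ to $h$.

  Let $r$ be the order of $\theta(\ell)$. The triangle group contains a closed
  orientable surface group of finite index. On a subgroup of index $r$ in this
  surface group, the Euler class of the extension is divisible by $r$. Hence
  $\Pi/\langle h^r\rangle$ has a torsion-free subgroup of finite index. Dividing
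  by its normal core gives a finite quotient $B_0$ of $\Pi$ in which the image
  $\bar h$ of $h$ is central and has order exactly $r$.

  Put
  \[B=(B_0\times F)\big/\bigl\langle(\bar h,\theta(\ell)^{-1})\bigr\rangle .\]
  Since $\bar h$ and $\theta(\ell)$ have the same order, $F$ embeds in $B$. Its
  image is central. Let $\beta\co\pi_1(Z)\to\Pi\to B_0\to B$ be the composite,
  and let $\mathrm{ab}\co\pi_1(Z)\to\Z$ be the abelianization, with
  $\mathrm{ab}(\mu)=1$. The formula
  \[(\alpha^j,g)\longmapsto
    \theta(\alpha)^j\,\theta(\mu)^{\mathrm{ab}(g)}\,\beta(g)\]
  defines a homomorphism $\pi_1(S^1\times Z)\to B$. It agrees with $\theta$ on
  $\alpha$, $\mu$ and $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
  Identify $\partial Z$ with $\partial(S^1\times D^2)$ so that $\mu$ corresponds
  to $S^1$ and $\ell$ to $\partial D^2$. This identification extends to a map
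  $Z\to S^1\times D^2$: the first coordinate extends because $\ell$ is
  null-homologous, and the second because $D^2$ is contractible. The extension
  is a homology isomorphism.

  Let $N$ and $S$ be as in Theorem \ref{thm:Iva}. In $S$, replace each of the
  five copies of $T^2\times D^2=S^1\times(S^1\times D^2)$ by $S^1\times Z$, and
  call the result $\Sigma$. We have a map $\Sigma\to S$ which is the identity on
  $N$ and a homology isomorphism on each new piece. By the Mayer--Vietoris
  sequence, $\Sigma$ is a homology sphere. It is a union of aspherical pieces
  along $\pi_1$-injective tori, so it is aspherical.

  Take $\widehat N$ and $f$ from Proposition \ref{prop:cusps}, and let
  $\theta\co\pi_1(N)\to A$ be the surjection onto the finite group of deck
  transformations. Let $F_1,\ldots,F_5\subset A$ be the images of the
  fundamental groups of the boundary tori. By Lemma \ref{lem:extend}, $\theta$
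  extends over the $j$-th copy of $S^1\times Z$ with values in a finite group
  $B_j\supset F_j$. By van Kampen's theorem we get a homomorphism from
  $\pi_1(\Sigma)$ to the amalgam
  \[A*_{F_1}B_1*_{F_2}\cdots*_{F_5}B_5,\]
  in which each $B_j$ is attached to $A$. This is the fundamental group of a
  finite tree of finite groups, so it is virtually free (see \cite[Chapter II,
  Section 2.6]{Ser80}). It therefore has a finite quotient into which $A$
  injects.

  We thus obtain a homomorphism from $\pi_1(\Sigma)$ to a finite group whose
  restriction to $\pi_1(N)$ has the same kernel as $\theta$. Let
  $\widehat\Sigma$ be the covering of $\Sigma$ corresponding to its kernel. One
  component of the inverse image of $N$ in $\widehat\Sigma$ is $\widehat N$.
  Extend $f$ from this component to $\widehat\Sigma$ by the constant value
  $\ast$. The extension has the same degree as $f$. Hence $\Sigma$ virtually
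  dominates $\RK$, and Theorem \ref{thm:Gai} completes the proof.
\end{proof}

\begin{cor}\label{cor:Betti}
  Let $n\geq4$. Over every field, the smallest total Betti number of an
  $n$-dimensional URC-manifold is two, and one URC-manifold minimizes all Betti
  numbers over all fields. More generally, every closed, connected, oriented
  $n$--manifold $M$ has the same integral cohomology ring as some URC-manifold.
\end{cor}
\begin{proof}
  Let $\Sigma$ be a URC homology $n$--sphere, given by Theorem \ref{thm:high} or
  Theorem \ref{thm:four}. The Betti numbers of $\Sigma$ are the least possible
  for a closed oriented $n$--manifold. The connected sum $M\sharp\Sigma$ has the
  cohomology ring of $M$, and it dominates $\Sigma$.
\end{proof}

\begin{remark}
  Two refinements are not obtained here. Our homology spheres of dimension
  $n\geq5$ are not shown to be aspherical, and those of Theorem \ref{thm:small}
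  cannot be, since $\Lambda_k$ has torsion. In dimension four, Theorem
  \ref{thm:small} gives URC-manifolds of small simplicial volume, but not
  homology spheres.
\end{remark}

\section{Proof of Proposition \ref{prop:cusps}}\label{sec:cusps}
We adapt to polytopes with ideal vertices the argument by which Gaifullin
\cite{Gai13} treated compact right-angled polytopes.

Let $W_0$ be a right-angled reflection group of finite covolume commensurable
with $\pi_1(N)$. We use the Klein model of $\HH^n$, centered at a point $o$ which
lies on no mirror of $W_0$. Identify the unit sphere with $|K|$ by a
homeomorphism, and let $\varrho$ be the radial projection from the closed unit
ball minus $o$ onto $|K|$. The open stars of the vertices cover $|K|$, and
hyperplanes far from $o$ have small visual diameter. So there is $t>0$ such that
$\varrho$ maps the closure of any hyperplane at distance greater than $t$ from
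$o$ into the open star of some vertex.

Each mirror at distance greater than $t$ from $o$ bounds a closed half-space
containing $o$. Let $Q$ be the intersection of these half-spaces. It is a union
of chambers of $W_0$. A chamber in $Q$ is determined by its position relative to
the finitely many remaining mirrors, so this union is finite. Thus $Q$ is a
right-angled polytope of finite volume. The reflections in its facets generate a
subgroup $W_Q$ of finite index in $W_0$, with fundamental domain $Q$. The closure
$\overline Q$ in the closed ball is a convex Euclidean polytope with $o$ in its
interior, and $\varrho$ maps $\partial\overline Q$ homeomorphically onto $|K|$.

Give each facet of $\overline Q$ a label $i\in[m]$ such that $\varrho$ maps the
facet into the open star of $i$. Let $Q_i$ be the union of the closed facets with
label $i$. Choose $\eta>0$ so that, for each $i$, the Euclidean
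$\eta$-neighborhood of $Q_i$ in $\overline Q$ misses $o$ and is mapped by
$\varrho$ into the open star of $i$. Define
\[\psi(x)=\bigl(\min\{1,\ \mathrm{dist}(x,Q_i)/\eta\}\bigr)_{i=1}^m,
  \qquad x\in\overline Q,\]
using the Euclidean distance.

\begin{lem}\label{lem:psi}
  The formula defines a map
  $\psi\co(\overline Q,\partial\overline Q)\to(X_K,\partial X_K)$ of degree
  $\pm1$.
\end{lem}
\begin{proof}
  If $\psi_i(x)<1$, then $i$ is a vertex of the smallest simplex of $K$
  containing $\varrho(x)$. Hence $\{i\mid\psi_i(x)<1\}\in K$, and
  $\psi(x)\in X_K$. If $x\in\partial\overline Q$, then $x$ lies in some $Q_i$,
  so $\psi(x)\in\partial X_K$. For such $x$, by \eqref{def:nu}, the points
  $\nu\psi(x)$ and $\varrho(x)$ lie in a common simplex of $K$. Therefore
  $\nu\psi$ is linearly homotopic on $\partial\overline Q$ to the homeomorphism
  $\varrho$. Since $\overline Q$ and $X_K$ are cones over their boundaries, the
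  lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusps}]
  Let $\lambda\co W_Q\to\Z_2^m$ send the reflection in a facet with label $i$ to
  $s_i$. It is well defined because $W_Q$ is right-angled. Put
  \[\Psi(wx)=\lambda(w)\,\psi(x),\qquad w\in W_Q,\ x\in\overline Q .\]
  The stabilizer of a point $x\in\overline Q$, finite or ideal, is generated by
  the reflections in the facets through $x$. Their images under $\lambda$ fix
  $\psi(x)$, since $\psi_i$ vanishes on $Q_i$. So $\Psi$ is well defined.

  Choose a normal subgroup $\Gamma_0$ of finite index in $\pi_1(N)$ which is
  contained in $\ker\lambda$, and let $\widehat N$ be the corresponding
  covering. Its interior $\HH^n/\Gamma_0$ is tiled by finitely many copies $wQ$.
  Let $\widehat N^+$ be obtained from $\widehat N$ by collapsing each boundary
  component to a point. It is the quotient of the disjoint union of the
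  corresponding copies of $\overline Q$, and $\Psi$ descends to a continuous map
  $\widehat N^+\to\RK$.

  We compute the degree over the open chamber $X_K\setminus\partial X_K$, where
  all coordinates are positive. Its inverse image lies in the interiors of the
  copies $wQ$ with $\lambda(w)=1$, and there is at least one such copy. Each
  such $w$ has even length, so it preserves the orientation of $\HH^n$. By Lemma
  \ref{lem:psi}, all these copies contribute the same local degree $\pm1$. Hence
  the degree is non-zero.

  The composite $\widehat N\to\widehat N^+\to\RK$ is constant on each boundary
  component. Using a collar of $\partial\widehat N$ and paths in $\RK$, we move
  these finitely many values to one point $\ast$. This does not change the
  degree, and the resulting map is the required $f$.
\end{proof}

\end{document}
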